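\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}_{n,k}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Graphs with given odd girth above the threshold]{The structure of graphs with given odd girth\\ above the homomorphism threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 3$ we determine the structure of the $n$-vertex graphs with odd girth at least $2k+1$ and minimum degree bigger than $\frac{n}{2k-1}$. Every such graph is homomorphic to a generalised Andr\'asfai graph, to a subdivision of $K_4$ from an explicit list, or, for odd $k$, to one further graph on $6k-6$ vertices. Conversely, each of these graphs has a blow-up satisfying the assumptions. The degree condition is the homomorphism threshold, and the corresponding classifications for $k=2$ and $k=3$ are theorems of Brandt and Thomass\'e and of Letzter and Snyder. It follows that for all $k\geq3$ these graphs are $3$-colourable, which was known for $k=3$ and for large $k$. We also obtain the optimal bound on the order of the homomorphic image.
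\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. We write $u\sim v$ if $u$ and $v$ are adjacent, $N(v)$ for the neighbourhood of $v$, and $\delta(G)$ for the minimum degree. A graph $G$ is \emph{homomorphic} to $H$ if some map $V(G)\to V(H)$ sends edges to edges. A \emph{blow-up} of $H$ arises by replacing the vertices with non-empty independent sets and the edges with complete bipartite graphs. The \emph{odd girth} of a graph is the length of its shortest odd cycle.

By the work of Andr\'asfai, Erd\H os, and S\'os~\cite{AES}, an $n$-vertex graph with odd girth at least $2k+1$ and minimum degree bigger than $\frac{2n}{2k+1}$ is bipartite. As the degree decreases, one meets the \emph{generalised Andr\'asfai graphs} $F_{\ell,k}$. For $\ell\geq1$ this graph has vertex set $\ZZ_N$, where
\[
N=N_\ell=(2k-1)(\ell-1)+2\,,
\]
and two vertices are adjacent if their difference is $1+t(2k-1)$ for some $0\leq t<\ell$. It is $\ell$-regular and $3$-colourable, and its odd girth is at least $2k+1$ (see~\cite{ES,MS}). The first three members are $K_2$, the cycle $C_{2k+1}$, and the M\"obius ladder on $4k$ vertices. For triangle-free graphs the complete picture is known~\cite{BT}. It involves a second explicit family, the Vega graphs.

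\begin{theorem}[Brandt \& Thomass\'e]\label{thm:BT}
Every triangle-free $n$-vertex graph $G$ with $\delta(G)>n/3$ is homomorphic to some $F_{\ell,2}$ or to a Vega graph. In particular, it is $4$-colourable.\qed
\end{theorem}

For general odd girth, Messuti and Schacht~\cite{MS} extended results of H\"aggkvist~\cite{H} and of H\"aggkvist and Jin~\cite{HJ} by showing that $\delta(G)>\frac{3n}{4k}$ forces a homomorphism into $C_{2k+1}$. They asked what happens between this degree and $\frac{n}{2k-1}$, and whether exceptions to the sequence $F_{\ell,k}$ occur for $k>2$ as well. Lu and Wang~\cite{LW} recently settled the next step: above $\frac{4n}{6k-1}$ the M\"obius ladder suffices (see~\cite{BRB} for $k=3$).

Letzter and Snyder~\cite{LS} treated the whole range for $k=3$, where there are no exceptions. Ebsen and Schacht~\cite{ES} generalised a theorem of \L uczak~\cite{L} and proved that $\frac1{2k-1}$ is the \emph{homomorphism threshold} for every $k$. That is, minimum degree $(\frac1{2k-1}+\eps)n$ guarantees a homomorphic image of bounded order and odd girth at least $2k+1$, and no smaller constant has this property. Their proof does not identify the images. They also observed that for $k\geq4$ certain subdivisions of $K_4$ are exceptions.

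We find all exceptions, and thus obtain the counterpart of Theorem~\ref{thm:BT} for every odd girth.

\begin{definition}\label{def:E}
Let $T(a,b,c)$ be the subdivision of $K_4$ in which the edges of the three perfect matchings become paths of length $a$, $b$, and $c$, respectively. The triple $(a,b,c)$ is \emph{admissible} if $a,b,c\geq3$, $a+b+c=2k+1$, and, up to the order,
\[
(a,b,c)\equiv(3,3,3)\,,\quad(1,3,3)\,,\quad\text{or}\quad(0,0,3)\pmod 4\,.
\]
We call this residue pattern its \emph{type}.

For odd $k\geq5$ the graph $R_k$ consists of a cycle with vertices $x_i$, $i\in\ZZ_{4k-4}$, and a further vertex $m_i$ for every $i\equiv0,1\pmod4$. Each $m_i$ is joined to $x_i$ and to $m_{i+2k-2}$, and $m_i\sim m_{i+1}$ whenever $i\equiv0\pmod 4$.

The family $\cE_k$ consists of the graphs $T(a,b,c)$ with $(a,b,c)$ admissible and, for odd $k\geq5$, of $R_k$.
\end{definition}

The first type occurs for even $k$ and the other two for odd $k$. For example, $\cE_3$ is empty and $\cE_4=\{T(3,3,3)\}$.

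\begin{theorem}\label{thm:main}
Let $k\geq3$ and let $G$ be an $n$-vertex graph with odd girth at least $2k+1$ and $\delta(G)>\frac{n}{2k-1}$. Then $G$ is homomorphic to $F_{\ell,k}$ for some $\ell\geq1$ or to a graph from $\cE_k$.
\end{theorem}

Every graph in $\cE_k$ is a genuine exception. It has odd girth $2k+1$, it is not homomorphic to any $F_{\ell,k}$, and it has a blow-up satisfying the degree condition (see Section~\ref{sec:final}).

\begin{corollary}\label{cor:main}
Let $k$ and $G$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\upshape(\roman*)]
\item The graph $G$ is $3$-colourable.
\item If $\delta(G)\geq(\frac1{2k-1}+\eps)n$ with $\eps>0$, then $G$ is homomorphic to a graph with odd girth at least $2k+1$ and at most $\frac{2k-3}{2k-1}\cdot\frac1\eps$ vertices.
\end{enumerate}
\end{corollary}

Part (i) answers a question of Letzter and Snyder~\cite{LS} for all $k\geq 3$. B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk, and Skokan~\cite{BFMPS} answered it for sufficiently large $k$, under a somewhat weaker degree condition. The bound in (ii) is attained by every $F_{\ell,k}$, since these graphs have no smaller image of odd girth at least $2k+1$ (see~\cite[Proposition~2.2]{ES}).

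From~\cite{MS} we take the use of edge-maximal graphs and of an extremally chosen odd subdivision of $K_4$. The role of such subdivisions as obstructions goes back to Gerards~\cite{G}. Induced hexagons were excluded for $k=3$ in~\cite{LS}, and the last step of Section~\ref{sec:nospider} is the potential argument of Minty~\cite{M}. The proof of Theorem~\ref{thm:main} does not rely on any of the results quoted above.

\section{Forbidden subgraphs}

We fix $k\geq3$ and set $g=2k+1$. Let $\cG$ be the class of $n$-vertex graphs with minimum degree bigger than $\frac n{g-2}$ that are edge-maximal subject to having odd girth at least $g$. Throughout this section $G\in\cG$. We exclude induced hexagons, and we show that an induced subdivided claw forces an admissible $T(a,b,c)$.

Every odd closed walk in $G$ has length at least $g$. A closed walk of length exactly $g$ is therefore a cycle, and we call it \emph{tight}. Neighbours on a walk or in a list of vertices are always counted by position. We shall use the following facts.

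\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If two vertices of a tight cycle are joined by a walk of length $r$, then one of the two arcs between them has length in $\{r,r-2,\dots\}$. In particular, tight cycles have no chords. Every vertex has at most two neighbours on a tight cycle, and two such neighbours have distance two on it.
\item\label{F2} Every walk $x_0x_1x_2x_3$ with $x_0\not\sim x_3$ is a segment of a tight cycle.
\item\label{F3} If $N(x)\subseteq N(y)$, then $N(x)=N(y)$.
\item\label{F4} For every list of $r(g-2)$ vertices, where $r\geq 1$, some vertex is adjacent to more than $r$ entries.
\item\label{F5} For every closed walk of length $2(g-2)$, some vertex is adjacent to three positions that have even distances from each other along the walk.
\end{enumerate}

For~\ref{F1}, note that the walk and the arc of the other parity form an odd closed walk. In~\ref{F2}, edge-maximality provides an even path of length at most $g-3$ from $x_0$ to $x_3$. For~\ref{F3}, let $u\in N(y)\setminus N(x)$ and $w\in N(x)$. Then $y$ has three neighbours on a tight cycle through $uywx$, which is impossible. Fact~\ref{F4} is double counting, and it supplies the three positions in~\ref{F5}. Two of them at odd distance cut the walk into two odd arcs of length at least $g-2$, so they are opposite. Since a position cannot be opposite to two others, \ref{F5} follows.

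\subsection{Hexagons without diagonals}

\begin{lemma}\label{lem:hex}
For every closed walk $x_0x_1\dots x_5x_0$ in $G$ there is some $j\in\ZZ_6$ with $x_j\sim x_{j+3}$.
\end{lemma}

\begin{proof}
Suppose not, and set $L=g-3$. This number is even and at least four. By~\ref{F2}, for $j=0,1,2$ there is a path $P_j$ of length $L$ from $x_j$ to $x_{j+3}$, and it lies on a tight cycle. Let $P_{j+3}$ be its reverse, and let $(j,i)$ be the position on $P_j$ at distance $i$ from $x_j$. Thus $(j+3,i)=(j,L-i)$, and there are $3(g-2)$ positions. We first observe:
\begin{equation}\label{eq:h1}
\text{if $(j,i)$ and $(j\pm1,i')$ have a common neighbour, then $|i-i'|=1$ or $i+i'=L$.}
\end{equation}
If $i+i'$ is odd, walk from $x_j$ to $(j,i)$, cross over to $P_{j\pm1}$, follow it to its end, and return along the hexagon in two steps. This closed walk has odd length $g+1+i-i'$. Hence $i'-i\leq1$, and by symmetry $|i-i'|=1$. If $i+i'$ is even, then the hexagon edges at the two ends of the paths close odd walks of lengths $i+i'+3$ and $2L-i-i'+3$. Hence $i+i'=L$.

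By~\ref{F1} and~\eqref{eq:h1}, if a vertex has two neighbours on $P_j$, then for some $0<i<L$
\begin{equation}\label{eq:h2}
\text{they are $(j,i-1)$ and $(j,i+1)$, and any further one is $(j-1,i)$ or $(j+1,i)$.}
\end{equation}
By~\ref{F4} some vertex $w$ is adjacent to four positions. We may assume that these are $(0,i_0\pm1)$, $(1,i_0)$, and $(5,i_0)$. Call an index $0<i<L$ \emph{bridged} if $(1,i)$ and $(5,i)=(2,L-i)$ have a common neighbour. So $i_0$ is bridged. The relabelling $j\mapsto3-j$ exchanges $P_1$ and $P_2$, reverses $P_0$, and turns a bridged index $i$ into $L-i$.

We show that there is only one bridged index, and that it is $1$ or $L-1$. By~\ref{F4} some vertex $w'$ has three neighbours on $P_1$ and $P_2$. By the symmetry just noted we may assume that they are $(1,h\pm1)$ and $(2,h)$. Let $i$ be bridged. Go from $(2,L-i)$ to $(1,i)$ in two steps, along $P_1$ to the nearest neighbour of $w'$, through $w'$ to $(2,h)$, and back along $P_2$. For $i\neq h$ this closed walk has odd length
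\[
3+|i-h|+|L-i-h|=3+\max\{|L-2i|,|L-2h|\}<g\,.
\]
Hence $i=h$. Now the length is $5+|L-2h|$, and so $h\in\{1,L-1\}$.

We may thus assume that $i_0=1$ is the only bridged index. Reroute $P_0$ so that $(0,1)=w$, and consider the closed walk
\[
(0,1)\,(1,1)\,(1,2)\dots(1,L)\,(0,L)\,(5,L)\dots(5,2)\,(5,1)\,(0,1)
\]
of length $2(g-2)$. One of its parity classes consists of $(0,1)$ and the positions $(1,i)$, $(5,i)$ with $i$ even. The other consists of $(0,L)$ and those with $i$ odd. By~\ref{F5}, three positions from one class have a common neighbour.

If $(1,i)$ and $(5,i')=(2,L-i')$ are among them, then $i=i'$ by~\eqref{eq:h1}. So if two of the three lie on $P_1$, or two lie on $P_5$, then the third lies on $P_0$. By~\eqref{eq:h2} it is $(0,i)$ with $2\leq i\leq L-1$, which is not on the walk. Hence the three positions are $(1,i)$, $(5,i)$, and one of $(0,1)$ and $(0,L)$. Then~\eqref{eq:h1} gives $i=2$ or $i=L-1$. This is a second bridged index, a contradiction.
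\end{proof}

\subsection{Spiders and wheels}

A \emph{spider} consists of a centre $z$ and three \emph{legs} $y_iu_i$ such that $z\sim y_i\sim u_i$ and $u_i\not\sim y_j$ for $j\neq i$.

\begin{definition}
A \emph{wheel} consists of three walks, the \emph{spokes}, of lengths $a_1,a_2,a_3\geq2$ from a vertex $z$ to vertices $A_1,A_2,A_3$, and, for each pair $\{i,j\}$, a walk $R_{ij}$ of length $g-a_i-a_j$ between $A_i$ and $A_j$, called a \emph{rim}. Its \emph{faces} are the three tight cycles formed by two spokes and a rim.
\end{definition}

Two vertices are \emph{opposed at $z$} if each of them has a common neighbour with $z$ and they are joined by a walk of length $g-4$. Three vertices that are pairwise opposed at $z$ yield a wheel.

\begin{lemma}\label{lem:spider}
If $G$ contains no wheel, then it contains no spider.
\end{lemma}

\begin{proof}
Suppose that $G$ contains a spider but no wheel. A \emph{fork} is a pair of tight cycles $B=b_0\dots b_g$ and $C=c_0\dots c_g$, starting and ending in the same vertex $z$, such that $b_{g-2}=c_{g-2}$, $b_{g-1}=c_{g-1}$, and every common neighbour of $b_1$ and $c_1$ is adjacent to $c_{g-1}$. By~\ref{F1},
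\begin{equation}\label{eq:f1}
\text{no common neighbour of $b_1$ and $c_1$ is adjacent to $b_3$ or $c_3$.}
\end{equation}
In particular, $b_2\not\sim c_1$ and $c_2\not\sim b_1$. The \emph{stem} of the fork is the largest $t$ with $b_{g-i}=c_{g-i}$ for all $i\leq t$. The fork is \emph{good} if $t\geq3$ and the vertices $b_2$ and $c_2$ have no common neighbour.

\begin{claim}\label{cl:good}
There is a good fork.
\end{claim}

Consider the spider. If any two of $y_1,y_2,y_3$ had a common neighbour not adjacent to the third, we would obtain a hexagon contradicting Lemma~\ref{lem:hex}. So we may assume that $N(y_2)\cap N(y_3)\subseteq N(y_1)$. Then tight cycles through $u_1y_1zy_2$ and $u_1y_1zy_3$ form a fork.

Choose a fork with the largest stem. Lemma~\ref{lem:hex}, applied to $zb_1b_2xc_2c_1z$, shows that every common neighbour $x$ of $b_2$ and $c_2$ is adjacent to $z$. If there were one, then $xb_2\dots b_gx$ and $xc_2\dots c_gx$ would form a fork with a larger stem. So there is none.

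Suppose that the stem is two, and apply~\ref{F5} to $b_0\dots b_{g-2}c_{g-3}\dots c_0$. By symmetry we may assume that some $x$ is adjacent to $b_{i-1}$, $b_{i+1}$, and $c_j$, where $1\leq i,j\leq g-3$ and $i+j$ is odd. Passing from one cycle to the other through $x$ cannot give an odd closed walk shorter than $g$. Hence $j=i\pm1$, and $x$ is a common neighbour of $b_j$ and $c_j$. By~\eqref{eq:f1} we have $j\neq1$, and so $j\geq3$. If $j=i+1$, replace $B$ by $b_0\dots b_{i-1}xc_{i+1}\dots c_g$. If $j=i-1$, replace $b_i$ by $x$, and replace $C$ by $c_0\dots c_{i-1}xb_{i+1}\dots b_g$. In both cases we obtain a fork with stem at least three. This contradiction proves Claim~\ref{cl:good}.

\begin{claim}\label{cl:switch}
For every good fork $(B,C)$ there are a tight cycle $D=d_0\dots d_g$ with $d_0d_1d_2=b_0b_1b_2$ and $d_{g-1}=c_1$, and an index $3\leq h\leq g-4$, such that $d_h$, $c_h$, and $c_{h+2}$ have a common neighbour.
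\end{claim}

By~\ref{F2} there is a tight cycle $D$ through $c_1zb_1b_2$. By~\ref{F4} some $x$ is adjacent to three entries of the list
\[
z\,,\ d_1,\dots,d_{g-3}\,,\ c_1,\dots,c_{g-2}\,.
\]
The vertices $z$ and $c_1$ lie on both $C$ and $D$. If $x\sim z$, then the other two entries are $d_2=b_2$ and one of $c_2$ and $c_{g-2}$. The first option is excluded since the fork is good, and the second by~\ref{F1} for $B$. If $x\sim c_1$, then the other two are $c_3$ and one of $d_1=b_1$ and $d_{g-3}$. The first option contradicts~\eqref{eq:f1}. In the second, $x$, $b_2$, and $c_{g-2}$ are pairwise opposed at $z$. Hence $x\not\sim z$ and $x\not\sim c_1$.

The three entries therefore form two pairs $(d_i,c_j)$, with $1\leq i\leq g-3$ and $2\leq j\leq g-2$, whose sums $i+j$ differ by two.

Suppose that these sums are odd. Closing the walk $d_ixc_j$ through $z$ in the two directions gives $g-2\leq i+j\leq g+2$. So one of the sums is $g\pm2$. If $i+j=g+2$, then $d_{g-2}$, $c_{g-2}$, and $b_2$ are pairwise opposed at $z$. If $i+j=g-2$ and $i\geq2$, then so are $b_2$, $c_2$, and $c_{g-2}$. If $(i,j)=(1,g-3)$, then $x$ is adjacent to $b_1$ and to $c_{g-3}=b_{g-3}$, contrary to~\ref{F1}.

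Thus the sums are even. The odd closed walks $d_0\dots d_ixc_j\dots c_g$ and $c_1\dots c_jxd_i\dots d_{g-1}$ show that $j\in\{i,i+2\}$. Hence, for some $2\leq h\leq g-4$, the three entries are
\[
d_h,\ c_h,\ c_{h+2}\qquad\text{or}\qquad d_{h-1},\ d_{h+1},\ c_{h+1}\,.
\]
In the first case $h\neq2$ since the fork is good, and we are done. In the second case $h\neq2$, as otherwise $zb_1xc_3c_2c_1z$ would contradict Lemma~\ref{lem:hex}. After replacing $d_h$ by $x$, the vertex $c_{h+1}$ is the required common neighbour. This proves Claim~\ref{cl:switch}.

Apply Claim~\ref{cl:switch} to a good fork. Replace $c_{h+1}$ by the common neighbour it provides, and then replace $B$ by $d_0\dots d_hc_{h+1}\dots c_g$. Since $3\leq h\leq g-4$, the new pair $(B,C)$ is again a good fork, and now $b_3=d_3$. The cycle $D$ shows that $c_1$ and $b_3$ are opposed at $b_1$.

Next apply Claim~\ref{cl:switch} to $(C,B)$. We obtain a tight cycle $e_0\dots e_g$ with $e_0=z$, $e_1=c_1$, and $e_{g-1}=b_1$, and a common neighbour $x$ of $b_{h'}$ and $e_{h'}$ for some $3\leq h'\leq g-4$. This cycle shows that $c_1$ and $e_{g-3}$ are opposed at $b_1$. Finally, the walk $b_3\dots b_{h'}xe_{h'}\dots e_{g-3}$ has length $g-4$. So $c_1$, $b_3$, and $e_{g-3}$ are pairwise opposed at $b_1$, and $G$ contains a wheel.
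\end{proof}

\subsection{Tetrahedra that are not admissible}

In a subdivision of $K_4$ we call the path joining two branch vertices $X$ and $Y$ the \emph{strand} $XY$. We write $|XY|$ for its length and $XY_i$ for its vertex at distance $i$ from $X$. Two disjoint strands are \emph{opposite}.

The rims of a wheel form an odd closed walk of length $3g-2(a_1+a_2+a_3)$. Hence $a_1+a_2+a_3\leq g$, and the next lemma applies in particular to every wheel for which equality holds.

\begin{lemma}\label{lem:wheel}
Let $T$ be a wheel in $G$ that maximises $a_1+a_2+a_3$. Then $(a_1,a_2,a_3)$ is admissible and $T$ is an induced copy of $T(a_1,a_2,a_3)$. Moreover, for every vertex $x$ of $G$ there is some $t\in V(T)$ with $N(x)\cap V(T)\subseteq N_T(t)$.
\end{lemma}

\begin{proof}
For the moment we regard $T$ as an abstract subdivision of $K_4$ mapped homomorphically into $G$. Set $s=g-a_1-a_2-a_3\geq0$. The rim opposite to the $i$th spoke has length $a_i+s$. Omitting these two strands leaves an even cycle $Z_i$ of length $2(g-a_i)\geq8$. The three rims form an odd cycle of length $g+2s$. In particular, $T$ has girth at least seven.

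\smallskip\noindent\emph{Step 1: two neighbours.}
Call two vertices of $T$ \emph{skew} if they lie on no common face and are opposite on some $Z_i$ with $a_i=2$. Let $p\neq q$ have a common neighbour $x$ in $G$ and not be skew. We show that
\begin{enumerate}[label=(\alph*)]
\item\label{pa} $p$ and $q$ have distance two on a common face, or
\item\label{pb} they are inner vertices of two rims, at equal distance from the common end.
\end{enumerate}
By~\ref{F1} we may assume that they lie on no common face. If they lie on some $Z_i$, then their distance on $Z_i$ is even. Indeed, an odd distance would be at least $g-2$ and would make them skew.

Suppose that $p\neq z$ lies on the $i$th spoke and $q$ is an inner vertex of the opposite rim $R_{jl}$. Then both lie on $Z_j$ and on $Z_l$. Their distances on these two cycles differ in parity, since the rims form an odd cycle. This is impossible. So $p$ and $q$ are inner vertices of two rims $R_{ij}$ and $R_{il}$, say at distances $\alpha\leq\alpha'$ from $A_i$, and $\alpha'-\alpha$ is even. Let $R_{il}'$ follow $R_{ij}$ from $A_i$ to $p$, pass through $x$ to $q$, and continue along $R_{il}$. It cannot be shorter than $R_{il}$, so $\alpha'\leq\alpha+2$. If $\alpha'=\alpha+2$, then we could use $R'_{il}$ in place of $R_{il}$ and extend the $i$th spoke to $p$. Hence~\ref{pb} holds.

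\smallskip\noindent\emph{Step 2: three neighbours.}
Suppose that $x$ is adjacent to three vertices $p,q,r$ of $T$, no two of which are skew. We show that they are the three neighbours of a branch vertex. This is clear if they have pairwise distance two in $T$. Otherwise we may assume that $p\in R_{12}$ and $q\in R_{13}$ are as in~\ref{pb}, at distance at least two from $A_1$.

If $r$ is an inner vertex of $R_{23}$, then all three pairs satisfy~\ref{pb}, and the cycle formed by the rims is even, which is false. So by symmetry $r$ lies on the face through $R_{12}$, at distance two from $p$. Since the pair $q,r$ satisfies~\ref{pa} or~\ref{pb}, this leaves only $r=A_1$. But then the first spoke can be extended to $x$, a contradiction.

\smallskip\noindent\emph{Step 3: all spokes have length at least three.}
Suppose that $a_1=2$ and apply~\ref{F5} to $Z_1$. This cycle does not contain all neighbours of any branch vertex. By Step~2 it contains a skew pair $p,q$, at even distance on $Z_1$, with a common neighbour $x$. This pair is not opposite on $Z_1$. Say it is opposite on $Z_2$, where $a_2=2$. The cycles $Z_1$ and $Z_2$ intersect in the third spoke and $R_{12}$. So for some $0<m<g-4$ we may take $p$ on the third spoke at distance $m$ from $z$, and $q$ on $R_{12}$ at distance $m$ from $A_2$. We record this situation by writing $1\to2$.

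If also $2\to1$, with parameter $m'$, then the two connections between the third spoke and $R_{12}$ give a closed walk of odd length
\[
4+|m-m'|+|g-4-m-m'|=4+\max\{|g-4-2m|,|g-4-2m'|\}<g\,.
\]
Every index $i$ with $a_i=2$ sends an arrow to another such index. It follows that $a_1=a_2=a_3=2$ and $1\to2\to3\to1$.

If $m=2$, then $p=A_3$, and we obtain a larger wheel by extending the first spoke along $R_{12}$ to $q$ and using $qxp$ as a rim. So $m=1$. Let $y_i$ be the neighbour of $z$ on the $i$th spoke. Then $p=y_3$, and Lemma~\ref{lem:hex} applied to $zy_2A_2qxy_3z$ yields $x\sim y_2$. By~\ref{F1} we have $x\not\sim y_1$. The same argument applies to the other two arrows. Thus any two of $y_1,y_2,y_3$ have a common neighbour not adjacent to the third, contrary to Lemma~\ref{lem:hex}.

\smallskip\noindent\emph{Step 4: neighbourhoods on $T$.}
By Step~3 there are no skew pairs. Delete one neighbour of each branch vertex from the $2g+s-2$ vertices of $T$. By Step~2 no vertex of $G$ is adjacent to three of the remaining ones, and so~\ref{F4} gives $s\leq1$.

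Let $p,q$ be as in~\ref{pb}, at distance $\alpha\geq2$ from $A_i$. Shortening the cycle of rims through their common neighbour gives $g+2s-2\alpha+2\geq g$, so $\alpha=2$. Any diagonal of the resulting hexagon produces a common neighbour of $p$, $q$, and $A_i$, contrary to Step~2. Hence any two vertices of $T$ with a common neighbour have distance two in $T$. This proves the last assertion of the lemma, which in turn shows that $T$ is embedded injectively and is induced.

\smallskip\noindent\emph{Step 5: residues.}
Assign every vertex $x$ of $G$ to some $t$ with $N(x)\cap V(T)\subseteq N_T(t)$. If $n_t$ vertices are assigned to $t$, set $w(t)=\min\{1,n_t/\delta(G)\}$. Then $\sum_tw(t)<g-2$, and the \emph{excess}
\[
e(t)=\sum_{t'\in N_T(t)}w(t')-1
\]
is non-negative. Let $\beta\leq 4$ be the total weight of the branch vertices. The total excess $E$ satisfies
\begin{equation}\label{eq:E}
0\leq E=2\sum_tw(t)+\beta-(2g+s-2)<\beta-2-s\,.
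\end{equation}
Let $E(XY)$ be the total excess of the inner vertices of $XY$. Alternating sums of the form $e(XY_i)-e(XY_{i+2})+e(XY_{i+4})-\dots$ telescope, and they yield
\[
E(XY)\geq\begin{cases}
1-w(XY_1)-w(YX_1)&\text{if }|XY|\equiv0\,,\\
w(X)+w(Y)-w(XY_1)-w(YX_1)&\text{if }|XY|\equiv1\,,\\
w(X)+w(Y)-1&\text{if }|XY|\equiv2\,.
\end{cases}
\]
Here and below congruences are modulo $4$. The first line uses the even indices, the third the odd ones, and the second both. Note also that $e(X)=\sum_Yw(XY_1)-1$ for a branch vertex $X$.

Suppose that $s=1$. If two branch vertices satisfy $E\geq w(X)+w(Y)-1$, then $E\geq\beta-3$, contrary to~\eqref{eq:E}. So no strand has length $\equiv2$, and every $a_i$ is $\equiv0$ or $\equiv 3$. Since $a_1+a_2+a_3=g-1$ is even, we may assume that $(a_1,a_2,a_3)\equiv(0,0,0)$ or $(3,3,0)$. Let $X=A_1$ and $Y=A_2$, and let $U=z$ or $U=A_3$, respectively. Then $|UX|\equiv|UY|\equiv0$ and $|XY|\equiv1$. Adding the excess on these three strands and at $U$, $X$, $Y$ gives $E\geq w(X)+w(Y)-1$ again.

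Hence $s=0$, and opposite strands have equal length. If some $a_i\equiv2$, then two opposite strands give $E\geq\beta-2$. If two of the $a_i$ are $\equiv1$, then these four strands and the branch vertices give $E\geq2(\beta-2)$. If the residues are $0,0,1$, then all strands and branch vertices together give $E\geq\beta$. Each of these contradicts~\eqref{eq:E}. As $a_1+a_2+a_3$ is odd, only the admissible types remain.
\end{proof}

\section{Proof of the main result}

The theorem splits into the following two statements.

\begin{proposition}\label{prop:A}
If $G\in\cG$ contains no spider, then it is homomorphic to some $F_{\ell,k}$.
\end{proposition}

\begin{proposition}\label{prop:B}
If $G\in\cG$ contains a wheel, then it is homomorphic to a graph from $\cE_k$, and $\delta(G)\leq\frac{n}{2k-2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After adding edges we may assume that $G\in\cG$. By Lemma~\ref{lem:spider} one of the two propositions applies.
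\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The graphs in $\cE_k$ have maximum degree three, so they are $3$-colourable by Brooks' theorem. This gives (i).

For (ii) we may again assume that $G\in\cG$. If $G$ contains a wheel, then $\eps\leq\frac1{(2k-1)(2k-2)}$. The claimed bound is then at least $(2k-3)(2k-2)\geq6k-6$, and no graph in $\cE_k$ has more vertices.

Otherwise let $\ell$ be minimal such that $G$ is homomorphic to $F_{\ell,k}$. For $\ell\geq2$, reduction modulo $N_{\ell-1}$ maps the subgraph of $F_{\ell,k}$ on $\{0,\dots,N_\ell-2\}$ homomorphically into $F_{\ell-1,k}$ (cf.~\cite{BH}). As $F_{\ell,k}$ is vertex-transitive, the homomorphism from $G$ is surjective. Choose one preimage of every vertex. Each vertex of $G$ is adjacent to at most $\ell$ of them, so $N_\ell\,\delta(G)\leq\ell n$. Consequently
\[
\eps\leq\frac{\ell}{N_\ell}-\frac1{2k-1}=\frac{2k-3}{(2k-1)N_\ell}\,.\qedhere
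\]
\end{proof}

\subsection{Graphs without spiders}\label{sec:nospider}

A closed walk of length at least five is \emph{clean} if every vertex of $G$ is adjacent to at most two of its positions, and two such positions always have distance two along the walk.

\begin{claim}\label{cl:clean}
Let $G\in\cG$ contain no spider and let $Y$ be a clean closed walk. Then for every edge $uv$ there are two consecutive positions of $Y$, one adjacent to $u$ and the other adjacent to $v$.
\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
We may assume that $G$ is not bipartite. Applying~\ref{F2} to a segment of a shortest odd cycle, we find a tight cycle $C=c_0\dots c_{g-1}c_0$. It is clean. By Claim~\ref{cl:clean} we can choose for every vertex $v$ some $p(v)\in\ZZ_g$ with $v\sim c_{p(v)}$, where we take $p(c_i)=i+1$. By~\ref{F1}, for every edge $uv$ there is a unique $\sigma(u,v)\in\{\pm1,\pm3\}$ congruent to $p(v)-p(u)$ modulo $g$.

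For a closed walk $Y$ of length $|Y|$ let $\omega(Y)$ be the sum of $\sigma$ along $Y$, divided by $g$. This \emph{winding number} is an integer of the same parity as $|Y|$. We have $\omega(C)=1$. Since $12<2g$, the winding number vanishes on closed walks of length at most four. We show that
\begin{equation}\label{eq:wind}
|Y|>(g-2)\,\omega(Y)\quad\text{for every closed walk $Y$ of positive length.}
\end{equation}

Let $Y$ be a shortest counterexample and set $m=\omega(Y)$. Then $|Y|\geq5$, and $m\geq2$ by the odd girth. Suppose that some vertex $x$ witnesses that $Y$ is not clean, and let $x$ be adjacent to $q\geq2$ positions. They cut $Y$ into $q$ arcs of length at least two. Closing the arcs through $x$ gives closed walks $Y_1,\dots,Y_q$, all shorter than $Y$. By minimality and parity, $|Y_j|\geq(g-2)\omega(Y_j)+2$. The lengths of the $Y_j$ add up to $|Y|+2q$ and their winding numbers add up to $m$. So equality holds throughout and $|Y|=(g-2)m$. Since $|Y_j|\geq4$, every $\omega(Y_j)$ is positive, and hence $q\leq m$. This applies to every witness $x$, and the other vertices are adjacent to at most $2\leq m$ positions. We have contradicted~\ref{F4}.

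So $Y$ is clean. Fix for every vertex $v$ a position $y(v)$ of $Y$ adjacent to it. Let $uv$ be an edge. By Claim~\ref{cl:clean}, and since closed walks of length four have winding number zero, the walk $y(u)\,u\,v\,y(v)$ has the same $\sigma$-sum as some walk along $Y$ from $y(u)$ to $y(v)$. Summing over the edges of $C$, we find that $\omega(C)=1$ is a multiple of $m$. This contradiction proves~\eqref{eq:wind}.

As $(\ell-1)/N_\ell$ tends to $1/(g-2)$, we can fix $\ell$ such that, with $N=N_\ell$ and $\lambda=(\ell-1)/N$, every oriented cycle $Y$ satisfies $\omega(Y)\leq\lambda|Y|$. Give each oriented edge $(u,v)$ the length $\lambda-\sigma(u,v)/g$. There is no closed walk of negative length, so the distance $f$ from a fixed vertex is well defined. It satisfies
\[
\big|f(v)-f(u)+\sigma(u,v)/g\big|\leq\lambda\qquad\text{for every edge }uv\,.
\]
Set $\theta(v)=\frac12f(v)+\frac{k+1}{g}p(v)\in\RR/\ZZ$. For an edge $uv$ we have
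\[
\theta(v)-\theta(u)=\tfrac12+\tfrac12\big(f(v)-f(u)+\sigma(u,v)/g\big)\in\big[\tfrac dN,\tfrac{N-d}N\big]\,,
\]
where $d=(k-1)(\ell-1)+1$ and $N-d=d+\ell-1$. So the elements $\lfloor N\theta(u)\rfloor$ and $\lfloor N\theta(v)\rfloor$ of $\ZZ_N$ differ by $d+t$ for some $0\leq t<\ell$. Since $(2k-1)d\equiv1\pmod N$, the map $v\mapsto(2k-1)\lfloor N\theta(v)\rfloor$ is a homomorphism into $F_{\ell,k}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:clean}]
An edge-maximal graph is connected, so it suffices to treat edges $uv$ for which $u$ has a neighbour on $Y=\dots y_{-1}y_0y_1\dots$. Suppose that the conclusion fails for such an edge. If $y_0$ is the only position adjacent to $u$, then $v\not\sim y_{\pm1}$. So there is a spider with centre $y_0$ and legs $y_1y_2$, $y_{-1}y_{-2}$, and $uv$.

Otherwise we may assume that $u\sim y_{\pm1}$, and $v$ is adjacent to none of $y_0$, $y_{\pm2}$. By~\ref{F3} the vertex $v$ has neighbours $v'\not\sim y_1$ and $v''\not\sim y_{-1}$. If $v'\sim y_{-1}$ and $v''\sim y_1$, then $vv'y_{-1}y_0y_1v''v$ contradicts Lemma~\ref{lem:hex}. So one of them, say $v'$, is adjacent to neither $y_1$ nor $y_{-1}$. This gives a spider with centre $u$ and legs $y_1y_2$, $y_{-1}y_{-2}$, and $vv'$.
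\end{proof}

\subsection{Graphs containing a tetrahedron}\label{sec:tetra}

Let $G\in\cG$ contain a wheel. By Lemma~\ref{lem:wheel} it contains an induced copy $T$ of some admissible $T(a,b,c)$. In particular, $g\geq9$. If possible, we choose $T$ so that $a$, $b$, and $c$ are all odd. We denote the branch vertices by $A,B,C,D$, in whichever order is convenient. All four odd cycles of $T$ are tight, and from now on we call all four \emph{faces}. We write $ABCD$ for the even cycle omitting the strands $AC$ and $BD$. It has length $2(g-|AC|)$, and $AB_i$ and $CD_i$ are opposite on it.

A vertex of $T$ is \emph{heavy} if it can be written as $XY_i$ with $i\equiv0\pmod4$, and \emph{light} if it can be written as $XY_i$ with $i\equiv2\pmod4$. No vertex is both, and the branch vertices are heavy. The remaining vertices are \emph{neutral}. They are the vertices of odd index on even strands, and they occur only for type $(0,0,3)$.

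No two heavy vertices have distance two in $T$. A vertex without a heavy neighbour in $T$ is \emph{bare}. For type $(1,3,3)$ there are no bare vertices. For type $(3,3,3)$ they are the branch vertices, and for type $(0,0,3)$ they are the heavy and the light vertices of the even strands.

A \emph{clone} of $t\in V(T)$ is a vertex of $G$ adjacent to all of $N_T(t)$. For instance, $t$ is a clone of itself. For a heavy vertex $h$ let $V_h$ be the set of vertices adjacent to some clone of $h$. The vertices of $G$ lying in no $V_h$ are \emph{loose}. A walk of length $r$ between clones of $s$ and $s'$ is \emph{local} if $T$ contains a path from $s$ to $s'$ with length in $\{r,r-2,\dots\}$. A walk of length three between two clones that is not local is a \emph{shortcut}.

We derive Proposition~\ref{prop:B} from three claims, which are proved afterwards.

\begin{claim}\label{cl:walk}
Suppose that a walk of length $r\leq4$ between clones of $s$ and $s'$ is not local. Then the branch vertices can be labelled so that $s=AB_i$ and $s'=CD_j$ are inner vertices and $r=|AC|+|i-j|$. If moreover $i=j\geq2$, then $(r,i,g-r-i)$ is admissible and $G$ contains $T(r,i,g-r-i)$.
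\end{claim}

\begin{claim}\label{cl:short}
If there is a shortcut, then $k$ is odd, and the branch vertices can be labelled so that $|AC|=3$ and every shortcut joins clones of two heavy vertices that are opposite on $ABCD$.
\end{claim}

\begin{claim}\label{cl:loose}
If $v$ is loose, then $N(v)\subseteq V_h$ for some heavy vertex $h$, or $N(v)\subseteq V_h\cup V_{h'}$ for two consecutive heavy vertices $h,h'$ of an even strand.
\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
In Step~4 of Lemma~\ref{lem:wheel} we found $2g-6$ vertices no three of which have a common neighbour. This gives the bound on $\delta(G)$.

If there is no shortcut, set $K=T$. Otherwise label the branch vertices as in Claim~\ref{cl:short} and set $K=R_k$. In this case we identify $ABCD$ with the cycle $x_0x_1\dots$ of $R_k$. We start at a branch vertex and, for type $(1,3,3)$, first traverse a strand of length $1$ modulo $4$. Then all heavy vertices have index $0$ or $1$ modulo $4$. We call the paths $x_im_im_{i+2k-2}x_{i+2k-2}$ with heavy ends \emph{rungs}, and we identify $AC$ and $BD$ with two of them. So $T\subseteq K$ in both cases.

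A \emph{link} is a rung, or a path in $T$ of length at least two whose ends are heavy and whose inner vertices are not. Links on even strands have length four, and all others have length three. By Claim~\ref{cl:walk} the sets $V_h$ are disjoint. By Claim~\ref{cl:short}, if an edge joins $V_h$ and $V_{h'}$, then $h$ and $h'$ are adjacent in $T$ or are the ends of a link of length three.

Let $\Lambda$ be a link from $h$ to $h'$. We say that $v\in V_h$ is \emph{pulled along} $\Lambda$ if $\Lambda$ has length three and $v$ has a neighbour in $V_{h'}$, or if $\Lambda$ has length four and $v$ has a loose neighbour which has a neighbour in $V_{h'}$. In both cases a walk of length $|\Lambda|-1$ leads from $v$ to a clone of $h'$. We have the following two properties.
\begin{enumerate}[label=(\roman*)]
\item No vertex is pulled along two links.
\item Let $h\sim h'$ be heavy, and let $u\in V_h$ and $v\in V_{h'}$ be adjacent. If both are pulled, then both links are rungs.
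\end{enumerate}
Suppose that one of them fails. The two links, together with the edge $hh'$ in the case of (ii), form a path $P$ in $K$. Clones of its ends are joined in $G$ by a walk of length $|P|-2$. We have $|P|\leq7$, or $|P|=8$ and $g\geq11$. If neither link is a rung, then $P$ lies in $T$ and has at most one branch vertex in its interior, so it lies on a face. Otherwise $P$ consists of one rung and an arc of $ABCD$, and continuing along $ABCD$ completes it to a cycle of length $g$. In either case $T$ contains a path of length $g-|P|\geq2$ between the ends of $P$. Replacing its ends by the clones, we obtain a closed walk of length $g-2$ in $G$, which is impossible.

We now define $\varphi\colon V(G)\to V(K)$. If $v\in V_h$ is pulled along $\Lambda$, let $\varphi(v)$ be the neighbour of $h$ on $\Lambda$. If $v\in V_h$ is not pulled, let $\varphi(v)$ be the heavy neighbour of $h$ in $T$, or any neighbour of $h$ in $T$ if $h$ is bare. If $v$ is loose and $N(v)\subseteq V_h$, set $\varphi(v)=h$. By Claim~\ref{cl:loose}, any other loose vertex has its neighbours in $V_h$ and $V_{h'}$ for the ends $h,h'$ of a link of length four. We map it to the middle of this link.

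Consider an edge between $u\in V_h$ and $v\in V_{h'}$. If $h$ and $h'$ are the ends of a link of length three, then $u$ and $v$ are mapped to its two inner vertices. Suppose that $h\sim h'$. If $v$ is not pulled, then $\varphi(v)=h\sim\varphi(u)$, and similarly if $u$ is not pulled. If both are pulled, then by (ii) the edge is mapped to an edge $m_im_{i+1}$ of $R_k$. Finally, let $v$ be loose. Every neighbour $u$ of $v$ lies in some $V_h$. Either $\varphi(v)=h$, or $u$ is pulled along the link with middle $\varphi(v)$. Thus $\varphi$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:walk}]
A path of length $\rho$ from $s$ to $s'$ in $T$ gives a walk between the two clones. Its length is $\rho$ if $\rho\geq2$, and $\rho+2$ otherwise. Since $r+3<g$, it follows that $r+\rho\geq g$ whenever $r+\rho$ is odd. So the walk is local if $s$ and $s'$ lie on a common face.

Hence $s=AB_i$ and $s'=CD_j$ are inner vertices of opposite strands. Exchanging the names $C$ and $D$ changes the parity of $|AC|+i+j$, so we may assume that it equals the parity of $r$. The distance of $s$ and $s'$ on $ABCD$ is $g-|AC|-|i-j|$, and therefore $r\geq|AC|+|i-j|$. As $|AC|\geq3$, equality holds.

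If $i=j\geq2$, replace $s$ and $s'$ by their clones. Then the cycle $ABCD$, the strand $AC$, and the given walk form a wheel with centre $A$ and spokes of lengths $r$, $i$, and $g-r-i$. Lemma~\ref{lem:wheel} applies to it.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:short}]
By Claim~\ref{cl:walk} a shortcut joins clones of inner vertices $AB_i$ and $CD_i$, where $|AC|=3$. The second part of that claim applies to $i$ and, by symmetry, to $|AB|-i$. So neither number is $2$ modulo $4$, that is, $AB_i$ is not light. If $AB_i$ were neutral, then one of the two numbers would be $3$ modulo $4$. We would obtain a tetrahedron all of whose strands are odd, contrary to the choice of $T$. Thus $AB_i$ and $CD_i$ are heavy, and one of the two numbers is divisible by four. The corresponding triple has type $(0,0,3)$, and so $k$ is odd.

It remains to exclude shortcuts belonging to two different pairs of strands of length three. In that case $|AC|=|AD|=3$ and $a:=|AB|=g-6\equiv1\pmod4$. Strands of length three have no heavy inner vertices. So one shortcut joins clones of $AB_i$ and $CD_i$, and another joins clones of $AB_j$ and $CD_{a-j}$, where $0<i,j<a$ and $i,j\equiv0,1\pmod4$. Connecting their ends along $AB$ and $CD$ gives an odd closed walk. Its length is
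\[
6+|i-j|+|i+j-a|=6+\max\{|2i-a|,|2j-a|\}\,,
\]
increased by two for each of the terms $|i-j|$ and $|i+j-a|$ that is at most one. If $4\leq i,j\leq a-4$, then this length is less than $g$. So by symmetry we may assume that $i=1$. The displayed number is now $g-2$, and therefore $j\in\{1,a-1\}$. Exchanging the roles of $AB$ and $CD$ if necessary, we may assume that $j=1$.

Both shortcuts now start at clones of $AB_1$. Let $u$ and $u'$ be their second vertices. They are joined through $CD$ by a walk of odd length $a+2=g-4$, so they have no common neighbour. By Claim~\ref{cl:walk}, a vertex of $T$ that has a common neighbour with $u$ or $u'$ belongs to
\[
\{A,\ AB_2,\ AB_4,\ AC_2,\ AD_2,\ CD_1,\ DC_1\}\,.
\]
Take the light vertices of $AB$ and $CD$ other than $AB_2$, together with $AC_1$, $BC_1$, $CB_1$, and $DB_1$. These $a+2=g-4$ vertices avoid the displayed set, and no two of them have distance two in $T$. Adding $u$ and $u'$, we obtain $g-2$ vertices with disjoint neighbourhoods, contrary to~\ref{F4}.
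\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:loose}]
Let $v$ be loose and let $S$ be the set of vertices of $T$ that have a common neighbour with $v$. Any two vertices of $S$ are joined by a walk of length four. A \emph{packing} is a set of $g-3$ vertices of $T$ no two of which have distance two in $T$. By Lemma~\ref{lem:wheel} their neighbourhoods in $G$ are disjoint. Hence, by~\ref{F4},
\begin{equation}\label{eq:meet}
\text{$S$ meets every packing.}
\end{equation}
Moreover, for $t\in V(T)$,
\begin{equation}\label{eq:clone}
\text{if $N_T(t)\subseteq S$, then $v$ is adjacent to a clone of $t$.}
\end{equation}
Indeed, any two vertices $p,q\in N_T(t)$ lie on a closed walk $vp'ptqq'v$. By Lemma~\ref{lem:hex} they have a common neighbour in $N(v)$. If $t$ has degree three, apply the lemma once more to the hexagon formed by $N_T(t)$ and three such common neighbours. By~\eqref{eq:clone}, the set $S$ does not contain $N_T(h)$ for any heavy $h$.

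\smallskip\noindent\emph{Step 1: constructing packings.}
For an ordered pair of branch vertices set
\[
[XY]_1=\{XY_i\colon i\equiv1,\ i\leq|XY|\}\qquad\text{and}\qquad[XY]_3=\{XY_i\colon i\equiv3,\ i<|XY|\}\,,
\]
with congruences modulo $4$. Given two strands $AY$ and $AY'$ at a branch vertex $A$, we construct a set $Q\supseteq[AY]_1\cup[AY']_1$ of $g-2$ vertices in which only $AY_1$ and $AY'_1$ have distance two. On an odd strand the sets belonging to the two directions lie in different parity classes, so distances need to be checked only at the branch vertices.

\begin{itemize}[leftmargin=1.5em]
\item \emph{Type $(3,3,3)$.} Let the given strands be $AB$ and $AC$. Take $A$ and $D$, the sets $[XY]_1$ for $XY\in\{AB,AC,DB,BC,CB\}$, and the sets $[XY]_3$ for the other seven ordered pairs. These are $2+5+(g-9)=g-2$ vertices.
\item \emph{Type $(1,3,3)$.} Let $|AB|\equiv1$. Take $[XY]_1$ for $XY\in\{AB,AC,AD,BC,CA,DA\}$ and $[XY]_3$ for the other six ordered pairs. These are $6+(g-7)=g-1$ vertices, and the only pairs at distance two are formed by neighbours of $A$. Delete the neighbour of $A$ that lies on neither given strand.
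\item \emph{Type $(0,0,3)$.} Orient the even strands arbitrarily. Let $P_1$ consist of all light vertices and the sets $[XY]_1\setminus\{XY_1\}$ for the four oriented even strands. This is a packing. Orient both even strands at $A$ away from $A$ and add the two neighbours of $A$ on them. Then delete the neighbour of $A$ that lies on neither given strand.
\end{itemize}
For type $(0,0,3)$ we need one more packing $P_2$. It consists of all heavy vertices and the sets $[XY]_1$ for a cyclic orientation of the even strands.

Both $Q\setminus\{AY_1\}$ and $Q\setminus\{AY'_1\}$ are packings. The former remains one if we successively replace $AY_5$ by $AY_3$, then $AY_9$ by $AY_7$, and so on. This gives the following \emph{exchange property}: for any two neighbours $t,t'$ in $T$ of a heavy vertex, some packing contains $t$ and remains a packing when $t$ is replaced by $t'$.

Finally, we note that
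\begin{equation}\label{eq:odd}
\text{if $|AC|=3$, then $S\cap ABCD$ is not a pair of vertices at odd distance on $ABCD$.}
\end{equation}
Otherwise the vertices of this cycle whose distance along it from one of the two is $2$ modulo $4$ would form a packing avoiding $S$.

\smallskip\noindent\emph{Step 2: the walks of length four between vertices of $S$ are local.}
Otherwise let $s=AB_i$ and $s'=CD_j$ in $S$ be as in Claim~\ref{cl:walk}. Note that two vertices of $S$ at odd distance on $ABCD$ have distance at least $g-4$ on it, and that $s$ and $s'$ have distance exactly $g-4$.

Suppose that $|AC|=3$ and $|i-j|=1$. By~\eqref{eq:odd} there is a third vertex $s''\in S$ on $ABCD$. By symmetry we may assume that its distance from $s'$ is odd. The cycle has length $2(g-3)$, so $s$ and $s''$ are the two neighbours of $AB_j$. By~\eqref{eq:clone} the vertex $v$ is adjacent to a clone of $AB_j$, and there is a shortcut from this clone through $v$ to $s'$. So $AB_j$ is heavy by Claim~\ref{cl:short}, and $v$ is not loose.

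Hence $|AC|=4$ and $i=j$, and the type is $(0,0,3)$. Now $ABCD$ has length $2(g-4)$, so it contains no third vertex of $S$. By the second part of Claim~\ref{cl:walk}, the vertices $s$ and $s'$ are not light. If $AC_2\in S$, then~\ref{F1} on the face through $A$, $B$, $C$ gives $i=2$, which we just excluded. Similarly, $BD_2\notin S$. So $S$ contains no light vertex. The packing $P_1$ contains no heavy vertex and no neutral vertex of $AC$ or $BD$. If $s$ and $s'$ are neutral, we orient $AB$ and $CD$ so that their indices are $3$ modulo $4$. Then $P_1$ avoids $S$, contrary to~\eqref{eq:meet}.

\smallskip\noindent\emph{Step 3: there is some $t$ with $S\subseteq N^2(t)$.}
Here $N^2(t)$ consists of $t$ and the vertices at distance two from $t$ in $T$. The edges that an even closed walk in $T$ uses an odd number of times form the empty set or an even cycle. The even cycles of $T$ have length at least $12$, and all its cycles have length at least $9$. So an even closed walk of length at most $12$ in $T$ either spans a tree or is a cycle of length $12$.

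The set $S$ is non-empty by~\eqref{eq:meet}. By Step~2 we may assume that it contains two vertices $p,q$ at distance four, with midpoint $t$. For $r\in S$ consider the even paths of length at most four between $p$, $q$, and $r$. If they span a tree, then $r\in N^2(t)$. Otherwise $p,q,r$ are equally spaced on a cycle of length $12$. Its four strands have length three, so one of $p,q,r$ is a branch vertex. We may label the branch vertices so that the three vertices are $A$, $DB_2$, $DC_2$ and $|AD|=g-6$.

Apply the same dichotomy to the pair $DB_2$, $DC_2$. It shows that any further element of $S$ is $D$ or $DA_2$. Neither is joined to $A$ by an even path of length at most four in $T$, so there is no further element. Hence $S\cap ABCD=\{A,DC_2\}$, contrary to~\eqref{eq:odd}.

\smallskip\noindent\emph{Step 4: every $t$ with $S\subseteq N^2(t)$ is bare.}
Suppose that $t$ has a heavy neighbour $h$, and choose $t'\in N_T(h)\setminus S$. A packing containing $t$ contains no other vertex of $N^2(t)$. If $t'=t$, then any such packing avoids $S$, and the exchange property provides one. If $t'\neq t$, then exchanging $t$ for $t'$ produces a packing that avoids $S$. Both contradict~\eqref{eq:meet}.

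\smallskip\noindent\emph{Step 5: the neighbours of $v$.}
For type $(1,3,3)$, Steps~3 and~4 show that there are no loose vertices.

For type $(3,3,3)$ we have $S\subseteq N^2(A)$ for a branch vertex $A$. Some packing contains $A$, so $A\in S$. By Step~4 the set $S$ is not contained in any $N^2(AY_2)$, and so it has two further elements, say $AB_2$ and $AC_2$. By~\eqref{eq:clone} the vertex $v$ is adjacent to clones of $AB_1$ and $AC_1$. Now let $u\sim v$ be adjacent to a clone of some $t\in V(T)$. By Claim~\ref{cl:short} there are paths of length one or three in $T$ from $t$ to both $AB_1$ and $AC_1$. Together with the edges from $A$ to these two vertices they span a tree, and hence $t\in N^2(A)$. The set $N^2(A)$ does not contain two neighbours of a branch vertex. So $u$ is not loose, by what we just proved about loose vertices. As $A$ is the only heavy vertex in $N^2(A)$, we have $u\in V_A$.

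For type $(0,0,3)$ let $S\subseteq N^2(t)$ with $t$ bare. Either $t$ is heavy and the rest of $N^2(t)$ is light, or the other way round. Since $S$ meets both $P_1$ and $P_2$, it contains $t$ and another vertex. By Step~4 it does not consist of just a branch vertex and an inner vertex of an odd strand. So $S$ contains both neighbours of a neutral vertex $y$, and $v$ is adjacent to a clone of $y$. Let $u\sim v$ be adjacent to a clone of some $t'\in V(T)$. By Claim~\ref{cl:short} the distance of $t'$ from $y$ in $T$ is one or three. So $t'$ is light or is one of the two consecutive heavy vertices $h,h'$ enclosing $y$. In particular $t'$ is not neutral, and therefore $u$ is not loose. It follows that $u\in V_h\cup V_{h'}$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection*{The exceptional graphs in Theorem~\ref{thm:main}}
We verify the three properties of $\cE_k$ stated in the introduction.

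The odd cycles of $T(a,b,c)$ are its four faces, so its odd girth is $2k+1$. The graph $R_k$ is doubly covered by a subgraph of the bipartite cylindrical grid on $\ZZ_{4k-4}\times\{0,1,2,3\}$. Here $(i,0)$ and $(i+2k-2,3)$ lie above $x_i$, while $(i,1)$ and $(i+2k-2,2)$ lie above $m_i$. An odd cycle of $R_k$ passes through some $x_i$ and lifts to a path between the two vertices above $x_i$. Such a path has length at least $2k+1$.

For the degree condition it suffices to find non-negative vertex weights for which every neighbourhood carries more than a $\frac1{2k-1}$ fraction of the total, since zero weights can be increased slightly. For type $(3,3,3)$ give weight $2$ to the heavy vertices and weight $1$ to the light ones. Every neighbourhood then has weight $3$, and the total is $6k-4$. In the other cases there is a set of $2k-2$ vertices meeting every neighbourhood. For type $(1,3,3)$ take the heavy vertices, for type $(0,0,3)$ the packing $P_2$, and for $R_k$ the vertices $x_i$ with $i\equiv0,1\pmod4$.

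Finally, as in Section~\ref{sec:nospider}, the graph $F_{\ell,k}$ can be placed on $\RR/\ZZ$ so that adjacent vertices differ by $\frac12+\eta$ with $|\eta|<\frac1{4k-2}$. Given a homomorphism from an admissible $T(a,b,c)$ into $F_{\ell,k}$, the numbers $\eta$ add up to $\pm\frac12$ along each face and to $0$ along each even cycle. Orient the four faces coherently. Any two of them add up to an even cycle, so any two would have opposite sums, which is absurd. This also covers $R_k$, which contains $T(3,4,2k-6)$.

\subsection*{Open questions}
Our proof uses the strict inequality in the degree condition through~\ref{F4}. It would be interesting to classify the edge-maximal graphs with odd girth at least $2k+1$ and minimum degree exactly $\frac n{2k-1}$ for $k\geq3$. This may help with the question from~\cite{BFMPS} whether the constant $\frac15$ is optimal for the $3$-colourability of graphs with odd girth at least seven.

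If only the single cycle $C_{2k-1}$ is forbidden, then the homomorphism threshold lies strictly below $\frac1{2k-1}$ for $k\geq3$, by recent work of Wang, Wang, and Xu~\cite{WWX}. Its exact value is unknown, and determining it seems to require structural information below the range of Theorem~\ref{thm:main}.

\end{document}
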